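# A short proof that switching away long induced paths and cycles is hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antony, Cao, Pal and Sandeep proved that deciding whether a graph can be Seidel-switched to a $P_{10}$-free graph is NP-complete, and likewise for $C_7$. They also showed that neither problem has a subexponential algorithm under the Exponential Time Hypothesis. We prove both results with one reduction and a one-page verification, which also covers all longer paths and cycles. A variant settles the case of $C_6$, which they conjectured.

## 1. Introduction

Colour the vertices of a graph $G$ red and blue. The corresponding *switching* of $G$ reverses the adjacency of every red–blue pair. A graph is *$H$-free* if it has no induced copy of $H$. For a fixed graph $H$, the problem $\mathrm{Switch}(H)$ asks whether a given graph has an $H$-free switching. We write $P_t$ and $C_t$ for the path and cycle on $t$ vertices, and ETH for the Exponential Time Hypothesis.

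**Previous results.** Jelínková and Kratochvíl [8] found graphs $H$ for which $\mathrm{Switch}(H)$ is NP-complete, the smallest having nine vertices. Antony, Cao, Pal and Sandeep [1, Theorem 1.4] proved the following theorem for $P_{10}$ and $C_7$, and stated that their proofs adapt to longer paths and cycles.

**Theorem 1.** *Let $H=P_t$ with $t\ge 10$, or $H=C_t$ with $t\ge 7$. Then $\mathrm{Switch}(H)$ is NP-complete. Assuming ETH, it cannot be solved in time $2^{o(N)}$ on $N$-vertex graphs.*

The 2026 overview in [10, Table 1] lists the same ranges, and I know of no proof other than that of [1]. That proof uses two different constructions and twelve lemmas. Its clause gadget for $C_7$ has 196 vertices, with eight layers of paths, and is verified by a long nested case analysis.

**What is new.** The main contribution is the proof of Theorem 1 in Section 2. It uses the same gadget for paths and cycles: the lexicographic product $H[P_{t-1}]$, which has 42 vertices for $C_7$. The verification has two short cases. The only outside input is the hardness of 3-SAT.

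From [1] we keep three ideas: reducing from not-all-equal satisfiability, using copies of $P_{t-1}$ as building blocks, and joining different gadgets completely. Using a lexicographic product to force a monochromatic copy is a standard Ramsey argument. The simplification comes from two changes.

- In [1], the intended solution switches only variable vertices. Here the colour of each block depends on a variable. The two colours then play symmetric roles, so one mechanism excludes both all-true and all-false clauses.
- All unrelated pairs of vertices are adjacent. Hence a colour class of any surviving copy of $H$ lies in one gadget or has at most three vertices.

The remaining sections are supplements and are not needed for Theorem 1. Section 3 proves the cycle half of the conjecture in [1] that $\mathrm{Switch}(C_6)$ and $\mathrm{Switch}(P_6)$ are NP-complete. The appendix gives short proofs of the characterization theorem and the algorithmic theorem of [1].

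## 2. Proof of Theorem 1

The problem is in NP: guess the colouring and inspect all $t$-sets of vertices.

### Two standard facts

**The source problem.** An instance of *monotone NAE-3-SAT* consists of variables and ordered triples of variables, with repetition allowed inside a triple. It is *satisfiable* if the variables can be coloured red and blue so that no triple is monochromatic.

We recall the usual linear-size reduction from 3-SAT. Take a variable for each literal, a triple $(x,\bar x,\bar x)$ for each pair of opposite literals, and one more variable $z$, whose colour means "false". For each clause $\ell_1\vee\ell_2\vee\ell_3$, add new variables $s,\bar s$ and the triples
$$(s,\bar s,\bar s),\qquad(\ell_1,\ell_2,s),\qquad(\bar s,\ell_3,z).$$
If the clause is false, the last two triples force both $s$ and $\bar s$ to be true, violating the first. If the clause is true, all three are satisfied by making $s$ false, and $\bar s$ true, exactly when $\ell_1\vee\ell_2$ holds.

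3-SAT is NP-hard, and under ETH it has no $2^{o(n+m)}$-time algorithm for $n$ variables and $m$ clauses [7]. The same therefore holds for monotone NAE-3-SAT. So it suffices to turn an instance with $n$ variables and $m$ triples, in polynomial time, into an equivalent instance of $\mathrm{Switch}(H)$ with $O(n+m)$ vertices.

**Prime graphs.** A *module* is a vertex set $M$ such that every vertex outside $M$ is adjacent to all or none of $M$. A graph is *prime* if it has no proper module with at least two vertices.

Paths on at least four vertices and cycles on at least five vertices are prime. Indeed, suppose $M$ is such a module. By connectivity, some $w\notin M$ is adjacent to all of $M$, so $M$ consists of the two neighbours of $w$. A fourth vertex is adjacent to one of these, and hence to both. This gives a 4-cycle, which is impossible.

### The construction

Number the vertices of $H$ as $1,\dots,t$ along the path or cycle. Label them with the letters $a,b,c$ so that

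- **(L1)** the first six labels are $abccab$;
- **(L2)** every four consecutive vertices of $H$ carry all three letters.

For $C_7$ take $abccabc$, and for $P_{10}$ take $abccabcabc$. For any $t\neq9$, write $abcc$ followed by copies of $abc$ and $abcc$. For $t=9$ take $abccabacb$. When any of these words is read cyclically, each letter recurs within four steps, which gives (L2).

The *gadget* of a triple $(a,b,c)$ consists of $t$ disjoint copies $B_1,\dots,B_t$ of $P_{t-1}$, called *blocks*. Between $B_i$ and $B_j$ put all edges if $ij\in E(H)$, and none otherwise. The *owner* of $B_i$ is the variable named by the label of $i$.

The graph $G$ has one vertex for each variable and a separate gadget for each triple. The variable vertices belong to no gadget. The remaining adjacencies are as follows.

- The owner of a block is adjacent to one end of that block if $H$ is a path, and to both ends if $H$ is a cycle. It has no other neighbour in the block. Thus **a block and its owner induce $H$**.
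- **Every other pair of vertices not in a common gadget is adjacent.**

The graph $G$ has $n+t(t-1)m$ vertices and is built in polynomial time.

### An $H$-free switching satisfies the instance

Take a colouring of $G$ whose switching is $H$-free. Switching does not alter monochromatic subgraphs, so $G$ has no monochromatic induced $H$. Hence every block contains a vertex whose colour differs from that of its owner. Choose one such vertex in each block.

If a triple were monochromatic, the chosen vertices of its gadget would induce a monochromatic $H$. So the colouring of the variables satisfies the instance.

### A satisfying colouring gives an $H$-free switching

Take a satisfying colouring of the variables. Give all vertices of each block the colour opposite to that of its owner, and let $G'$ be the resulting switching. The construction gives the following properties of $G'$.

- **(A)** Two vertices of the same colour that are not in a common gadget are adjacent. Two vertices of different colours in different gadgets are nonadjacent.
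- **(B)** The owner of a block is adjacent to all but at most two of its vertices. Every other vertex outside the block is adjacent to all or none of it.

By (B), each block is a module of its gadget. Therefore:

- **(C)** A prime induced subgraph of $G'$ that lies in one gadget either lies in one block or meets each block at most once.

Suppose that a set $R$ induces $H$ in $G'$. We need one more observation.

- **(D)** A nonempty monochromatic set $S\subseteq R$ that is not contained in a gadget induces a path on at most three vertices.

This is clear if $|S|=1$. Otherwise, split off from $S$ either one variable vertex or its nonempty intersection with one gadget. By (A), all edges between the two parts are present. Since $H$ has maximum degree two and no 3-cycle or 4-cycle, $S$ induces $P_2$ or $P_3$.

**Case 1: $R$ lies in one gadget.** A block has only $t-1$ vertices, so by (C), $R$ consists of one vertex $v_i$ from each block $B_i$. By (L1), the blocks $B_3$ and $B_4$ are both owned by $c$, so $v_3v_4$ is a monochromatic edge.

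The blocks $B_1$ and $B_6$ are owned by $a$ and $b$, and the triple is not monochromatic. So $v_1$ or $v_6$ differs in colour from $v_3$ and $v_4$. That vertex is adjacent to neither $v_3$ nor $v_4$ in $G$, and hence to both in $G'$. Thus $R$ contains a triangle, a contradiction.

**Case 2: $R$ does not lie in one gadget.** Some nonempty colour class of $R$ is not contained in a gadget. Otherwise the two classes would lie in different gadgets, and $R$ would be disconnected by (A). Say this class is red. By (D), it is a subpath with one, two or three vertices.

Deleting this subpath from $C_t$ leaves a path with at least $t-3\ge4$ vertices. Deleting it from $P_t$ leaves at most two paths, with at least $t-3\ge7$ vertices in total. In both cases, the blue part of $R$ has a component $P$ that is a path on at least four vertices.

By (D), $P$ lies in one gadget. If it met each block at most once, it would run through four consecutive blocks, all blue. By (L2), the triple would then be monochromatic. So by (C), $P$ lies in a single block.

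Since $H$ is connected, some red vertex $w\in R$ has a neighbour in $P$. Either this neighbour is unique, or $P$ and $w$ form the whole cycle and $w$ has $t-3$ non-neighbours in $P$. In both situations, $w$ has a neighbour and at least three non-neighbours in a blue block. This contradicts (B).

Hence $G'$ is $H$-free, and Theorem 1 is proved. ∎

## 3. The six-cycle

**Theorem 2.** *Both conclusions of Theorem 1 also hold for $H=C_6$.*

*Proof.* Add a new variable $x'$ for each variable $x$. Build $G$ as before, with copies of $P_5$ as blocks. The adjacency between the six blocks of a gadget now follows one of two *patterns*.

1. Each variable $x$ of the instance has a gadget with pattern $C_6$ and owners $x,x,x,x,x',x'$, in this order.
2. Each triple $(a,b,c)$ has a gadget whose pattern consists of three disjoint edges $p_1p_2$, $q_1q_2$, $r_1r_2$, together with all edges from $r_1,r_2$ to the other four vertices. The owners of $p_1,q_1,r_1$ are $a,c,b$, respectively. The owner of $p_2,q_2,r_2$ is $b'$.

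Again $G$ has $O(n+m)$ vertices.

Given a $C_6$-free switching, choose in each block a vertex coloured differently from its owner, as before. The first gadget shows that $x$ and $x'$ have different colours. If a triple were monochromatic, then $p_1,q_1,r_1$ would have one colour and $p_2,q_2,r_2$ the other. The switching would contain the induced cycle $p_1r_1q_1p_2r_2q_2$. So the instance is satisfied.

Conversely, take a satisfying colouring. Colour each $x'$ opposite to $x$, and each block opposite to its owner. In the second pattern, $r_1$ and $r_2$ then have different colours, and at least one of $p_1p_2$, $q_1q_2$ is monochromatic. Suppose $R$ induces $C_6$ in the switching $G'$. Properties (A)–(D) hold unchanged.

If $R$ lies in one gadget, it has one vertex in each block, and so contains a triangle. In the first pattern, the triangle uses blocks $2,5,6$. In the second, it uses a monochromatic edge among $p_1p_2$, $q_1q_2$ and the vertex $r_i$ of the same colour.

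Otherwise, as in Case 2, we may assume that $R$ consists of a red path on one to three vertices and a blue path $P$.

*Suppose $|P|\ge4$.* As in Case 2, $P$ lies in a gadget, and by (B) it does not lie in one block (here $t-3=3$). So it meets each block at most once. The second pattern is $P_4$-free, so $P$ consists of one vertex from each of the four blocks owned by $x$ in a gadget of the first kind. Each of the two red vertices of $R$ has exactly one neighbour in $P$. But a red vertex other than $x$ has three neighbours in $P$ if it lies in this gadget, and none otherwise. This is a contradiction.

*Suppose $|P|=3$.* Let $u_1,u_2$ be the ends of the red path and $v_1,v_2$ the ends of $P$, with $u_1v_1,u_2v_2\in E(G')$. By (A), these four vertices lie in one gadget, and by (B) they lie in distinct blocks. In $G$ they induce exactly the edges $u_1v_2$ and $u_2v_1$. So the pattern has an induced $2K_2$ in which both edges are red–blue. In the first pattern, the only red–blue edges are $45$ and $61$, and they are joined by the edge $56$. In the second, the only induced $2K_2$ is $\{p_1p_2,q_1q_2\}$, which has a monochromatic edge. This is again a contradiction. ∎

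We make no claim about paths on fewer than ten vertices.

## Appendix. The other theorems of [1]

For a hereditary class $\mathcal G$, let $\mathcal L(\mathcal G)$ be the class of graphs all of whose switchings lie in $\mathcal G$. It is hereditary and closed under switching. Theorem 1.2 of [1], on minor-closed classes, already has a proof of a few lines, and we do not revisit it.

### Finite characterizations

Theorem 1.1 of [1] is the following statement for sixteen particular classes, all of which omit $C_5$.

**Proposition 3.** *If $\mathcal G$ is hereditary and $C_5\notin\mathcal G$, then $\mathcal L(\mathcal G)$ has finitely many minimal forbidden induced subgraphs.*

We combine a known link between $C_5$ and $P_4$-free graphs (see [2, 6]) with Damaschke's theorem [3]: the $P_4$-free graphs contain no infinite antichain under the induced subgraph order. Unlike the arguments of [1], this does not produce explicit lists.

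*Proof.* The minimal forbidden graphs form an antichain that is closed under switching. Take one with more than five vertices, and switch it so that some vertex is isolated. The result is $P_4$-free, since otherwise it would properly contain $P_4+K_1$, which is a switching of $C_5$. By Damaschke's theorem there are finitely many such results, and each has finitely many switchings. ∎

### Algorithms

Theorem 1.3 of [1] states that one can decide in polynomial time whether a graph has a switching in $\mathcal G$, when $\mathcal G$ is the class of split, pseudo-split, $\{K_{1,p},\overline{K_{1,q}}\}$-free, paw-free or bipartite chain graphs. The first three cases follow from one principle. For hereditary classes recognizable in polynomial time, it also answers a question in [1, Section 6].

**Proposition 4.** *Let $\mathcal G$ be hereditary and recognizable in polynomial time, with $\mathcal L(\mathcal G)$ finite. Then all colourings that switch a given graph into $\mathcal G$ can be listed in polynomial time.*

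*Proof.* Call these colourings *good*, and fix $d$ such that $\mathcal L(\mathcal G)$ has no graph on $d$ vertices. No set of $d$ vertices receives all $2^d$ colourings as restrictions of good ones, since it would then induce a member of $\mathcal L(\mathcal G)$. The Sauer–Shelah lemma [11] says that a family of 2-colourings of an $N$-set with this property has at most $\sum_{i<d}\binom Ni$ members.

This bound also applies to every induced subgraph, and restrictions of good colourings are good. So add the vertices one at a time, extend each listed colouring in both ways, and keep the good extensions. ∎

If $\mathcal G$ omits some complete bipartite graph and the complement of some complete bipartite graph, then $\mathcal L(\mathcal G)$ is finite. Indeed, by Ramsey's theorem a large graph has a large independent set or clique, and a subset of it can be switched to one of the omitted graphs. This covers $\{K_{1,p},\overline{K_{1,q}}\}$-free graphs. It also covers split and pseudo-split graphs, which omit $C_4$ and $2K_2$.

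For the last two classes we use, as [1] does, the polynomial-time tests for having a triangle-free switching [4, 5] or a bipartite switching [4].

**Paw-free graphs.** First test for a triangle-free switching. It remains to look for a paw-free switching $G'$ containing a triangle $T$, and we try every choice of $T$. Let $G_T$ be the unique switching in which $T$ is a triangle and every other vertex has an even number of neighbours in $T$. Let $Z$ be the set of vertices with no neighbour in $T$ in $G_T$. Let $A^*$ be the union of those components of $\overline{G_T[Z]}$ that are independent sets in $G_T$. We claim that if $G'$ exists, then switching $G_T$ with red set $A^*$ gives a paw-free graph. So one test for each $T$ suffices.

A connected paw-free graph with a triangle is complete multipartite [9]. In the component of $G'$ containing $T$, let $U$ be the union of the three parts meeting $T$, and let $A$ be the union of the other parts. Then $G_T$ is the switching of $G'$ with red set $A$. Moreover, $Z=V(G)\setminus U$, and $G_T$ has no edges between $U$ and $Z$. Each part in $A$ is independent and complete to the rest of $Z$ in $G_T$, so $A\subseteq A^*$. Switching $A^*$ therefore gives the disjoint union of a complete multipartite graph on $U\cup A^*$ and the graph $G'[Z\setminus A^*]$. Both are paw-free, which proves the claim.

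**Bipartite chain graphs.** Here we repeat the argument of [1]. These are the $2K_2$-free bipartite graphs. The switchings of $2K_2$ are $2K_2$, $K_3+K_1$ and $K_4$, and none of them occurs in a chain graph. So a graph switches to a chain graph exactly when it has a bipartite switching and contains none of these three as an induced subgraph.
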